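# Duality for the condensed Weil-étale cohomology of motives over $p$-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a complex of condensed abelian groups to every geometric motive over a $p$-adic field. For $1$-motives it is Artusa's condensed cohomology of the Weil group. We extend his Pontryagin duality to all motives whose reduction is built from abelian varieties satisfying the Tate conjecture. By the recent proof of that conjecture for abelian varieties over finite fields, this covers the tensor category generated by $1$-motives, hence abelian varieties and products of curves in every Tate twist. We also show that duality for all motives is equivalent to the conjectures of Tate and Beilinson over the residue field.

## 1 Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field $k$, and let $L$ be the completion of $F^{\rm un}$. With finite coefficients, Tate's local duality applies to the cohomology of any variety over $F$. An integral duality calls for the Weil group $W_F$ and for a topology on the cohomology groups. For $1$-motives, Artusa [Art25, Theorem 4.21] proves such a duality in the derived category of $\mathbf{FLCA}$, the category of locally compact abelian groups of finite ranks.

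**Theorem A.** *Let $\mathcal M$ be a $1$-motive over $F$ with Cartier dual $\mathcal M^*$. The complex $\Gamma_{\rm cond}(\mathcal M):=R\Gamma(B_{\hat W_F},\mathcal M(\overline L)_{\rm cond})$ lies in $\mathbf D^b(\mathbf{FLCA})$ and is Pontryagin dual to the $\mathbb R/\mathbb Z$-twist of $\Gamma_{\rm cond}(\mathcal M^*)$. This induces dualities between the locally compact quotients $(-)^{\rm lca}$ of the cohomology groups, and between their non-Hausdorff subgroups $(-)^{\rm nh}$.*

The category of $1$-motives is closed neither under tensor products nor under Tate twists. Our aim is to replace it by the category $\mathbf{DM}(F)$ of geometric étale motives with integral coefficients, where Cartier duality becomes $M^*:=\underline{\rm Hom}(M,\mathbb Z(1)[2])$. The cohomology of $W_F$ with coefficients in $M(\overline L)$ is now too large. For $M=\mathbb Z(2)$, duality predicts a finite group in degree $2$, whereas this cohomology sees the uncountable group $K_2(F)\otimes\mathbb Q$.

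We therefore glue a discrete part and a $p$-adic part. The discrete part $\Gamma_{\rm rig}(M)$ is the Weil-étale cohomology of the rigid analytic motive of $M$. The $p$-adic part $\Gamma_{\rm syn}(M)$ is a syntomic cohomology. Both map to a complex $\Gamma_{\rm HK}(M)$ of $\mathbb Q_p$-vector spaces, and we set
$$\Gamma_W(M):=\Gamma_{\rm rig}(M)\times_{\underline{\Gamma}_{\rm HK}(M)}\underline{\Gamma}_{\rm syn}(M),$$
where underlining indicates the $p$-adic topology. Modulo any positive integer this is Galois cohomology. It carries a cup-product pairing
$$\Gamma_W(M)\otimes^L\Gamma_W(M^*)\to\mathbb Z.\tag{1.1}$$
For $1$-motives, the complex and the pairing are those of [Art25].

We say that $M$ has *abelian reduction* if, rationally and over a finite extension of $F$, its rigid motive is built from Tate twists of motives $h^r(A)$ of abelian varieties over the residue field. It is *admissible* if these $h^r(A)$ can be chosen to satisfy the Tate conjecture (Definition 3.4). We write $\mathbb H^i_W(M)$ and $\mathbb H^i_W(M;\mathbb R/\mathbb Z)$ for the cohomology of $\Gamma_W(M)$ and of its $\mathbb R/\mathbb Z$-twist.

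**Theorem 4.4.** *Let $M\in\mathbf{DM}(F)$ be admissible. Then (1.1) is a perfect pairing in $\mathbf D^b(\mathbf{FLCA})$. For all $i\in\mathbb Z$ it induces perfect pairings*
$$\mathbb H^i_W(M)^{\rm lca}\otimes\mathbb H^{-i}_W(M^*;\mathbb R/\mathbb Z)^{\rm lca}\to\mathbb R/\mathbb Z,$$
$$\mathbb H^i_W(M)^{\rm nh}\otimes^L\mathbb H^{1-i}_W(M^*;\mathbb R/\mathbb Z)^{\rm nh}[-1]\to\mathbb R/\mathbb Z.$$

Classical cases of the Tate conjecture show that $\mathcal M_1\otimes\mathcal M_2\otimes\mathcal M_3(n)$ is admissible for all $1$-motives $\mathcal M_i$ and all $n\in\mathbb Z$. Theorem A is the case of one factor and $n=0$.

The Tate conjecture for all abelian varieties over finite fields follows from Milne's theorem [Mil99] and the recent preprint [OAI]. With this input, Theorem 4.4 holds for **every motive with abelian reduction** (Corollary 4.7). This is our only use of [OAI]. In particular, let $X$ be an abelian variety or a product of smooth projective curves, of dimension $d$ and with arbitrary reduction, and put $R\Gamma_W(X,\mathbb Z(n)):=\Gamma_W(h(X)(n))$. Then
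$$R\Gamma_W(X,\mathbb Z(n))\otimes^LR\Gamma_W(X,\mathbb Z(d+1-n))\to\mathbb Z[-2d-2]\tag{1.2}$$
is perfect for every $n\in\mathbb Z$.

We do not prove that (1.1) is perfect for all motives. We show that this is equivalent to two open conjectures.

**Theorem 4.8** (short form). *The pairing (1.1) is perfect for every $M\in\mathbf{DM}(F)$ if and only if every smooth projective variety over $k$ satisfies the Tate conjecture and Beilinson's conjecture that rational and numerical equivalence agree.*

### 1.1 Relation with previous work

Harari and Szamuely [HS] prove duality for $1$-motives after completing the Galois cohomology groups, and González-Avilés [GA] treats more general commutative algebraic groups. Karpuk [Kar] uses the Weil group for tori, abelian varieties and $\mathbb G_m$ on curves. Suzuki [Suz, §10] proves the $\mathbb Z$-valued form of Theorem A. Beyond weight one, the closest result is due to Geisser and Morin [GM, Theorem 1.2].

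**Theorem B.** *Let $\mathcal X$ be regular, proper and flat over $\mathcal O_F$, with generic fibre $X$ of dimension $d$. Assume either that $d\le1$, or that the reduced special fibre has simple normal crossings and $R\Gamma_W(\mathcal X_k,\mathbb Z^c(0))$ is perfect. Then the complexes $R\Gamma_{ar}(X,\mathbb Z(n))$ of [GM] satisfy a duality of the shape (1.2) for $n=0$ and $n=d+1$.*

Geisser and Morin conjecture that a theory with such a duality exists in all twists. The pairing (1.2) provides one for the varieties above. Our complexes need no integral model, and we do not compare them with theirs.

Several ingredients are adapted from earlier work. Gluing motivic cohomology in characteristic $p$ to syntomic cohomology is an idea of Bloch, Esnault and Kerz [BEK]. The complex $\Gamma_{\rm syn}$ is modelled on [DN]. Our realisation of rigid motives is a variant of Le Bras's [LB]; see also [BGV]. The arguments over finite fields follow Soulé [Sou], Kahn [Kah] and Geisser [Gei]. The passage from complexes to cohomology groups is Artusa's.

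### 1.2 Outline

In Section 2 we construct $\Gamma_W$. In Section 3 we study its structure and compare it with $\Gamma_{\rm cond}$, using Artusa's structure results but not his duality theorem. In Section 4 we prove a duality for the $p$-adic part of $\Gamma_W$ which holds for all motives. We then deduce Theorems 4.4 and 4.8.

### 1.3 Preliminaries and notation

We set $q=|k|$ and $\Lambda=\mathbb Z[1/p]$. The group $W_k$ is generated by the Frobenius $\phi$ of $L/F$. We work with stable $\infty$-categories, and tensor products are derived. We write $\operatorname{map}$ for mapping complexes and $X/m$ for the cone of $m$ on $X$. "Generated" refers to thick subcategories, and "monoidal" means symmetric monoidal.

#### 1.3.1 Condensed groups

We follow the conventions of [Art25]. Thus $\mathbf D^b(\mathbf{FLCA})$ is a full stable subcategory of the derived category $\mathbf D(\mathscr C)$ of condensed abelian groups. Abstract complexes are regarded as discrete. We write $X^\vee$ for the Pontryagin dual and $\mathbb DX=R\underline{\rm Hom}(X,\mathbb Z)$. The $\mathbb R/\mathbb Z$-twist of $X\in\mathbf D^b(\mathbf{FLCA})$ is $(\mathbb DX)^\vee$.

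For a complex $P$ of abstract $\mathbb Z_p$-modules, put $\underline P=P\otimes_{\mathbb Z_p}\underline{\mathbb Z_p}$. This is a lax monoidal functor to $\mathbf D(\mathscr C)$, and $P\to\underline P$ is an equivalence modulo every positive integer. We call $P$ *elementary* if it is obtained from $\mathbb Z_p$ and $\mathbb Q_p$ by finitely many shifts and cones. In that case [Sch26, Lecture IV] gives
$$\underline P\in\mathbf D^b(\mathbf{FLCA}),\qquad R\underline{\rm Hom}(\underline P,\mathbb R)=0,\qquad\mathbb D\underline P=\underline P^\vee[-1].$$

#### 1.3.2 Motives

For a field $K$, the category $\mathbf{DM}(K)$ is generated by the étale motives $M(X)(n)$ with $X$ smooth and $n\in\mathbb Z$. It can be defined with or without transfers, and it is $\Lambda$-linear in characteristic $p$. Its objects are dualisable, and motives modulo $m$ are complexes of finite Galois modules [CD]. We write $h(X)$ for the dual of $M(X)$.

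A $1$-motive $[Y\to E]$ over $F$, placed in degrees $-1$ and $0$, is an object of the subcategory generated by smooth projective curves. We have $\mathbb G_m=\mathbb Z(1)[1]$. The pairing of the Poincaré biextension lifts to $\mathbf{DM}(F)$ and identifies the Cartier dual of $\mathcal M$ with $\mathcal M^*$ [BVK, Theorem 2.1.2 and §4].

Let $K$ be a finite extension of $F$ or $L$, with residue field $\kappa$. We denote by $\mathbf{Rig}(K)$ the compact objects in the category of étale rigid analytic motives with coefficients in $\Lambda$. A subscript $\mathbb Q$ denotes rationalisation followed by idempotent completion. We use the following facts.

* **(R1)** There are monoidal functors $(-)^{\rm an}:\mathbf{DM}(K)\to\mathbf{Rig}(K)$ and $\xi:\mathbf{DM}(\kappa)\to\mathbf{Rig}(K)$, compatible with extension of $K$. For a smooth formal $\mathcal O_K$-scheme $\mathfrak X$, one has $\xi M(\mathfrak X_\kappa)=M(\mathfrak X_\eta)$ [Ayo], [AGV, §3.1].
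* **(R2)** $\mathbf{Rig}(K)_{\mathbb Q}$ is generated by the twists of the $M(X)^{\rm an}$, with $X$ smooth projective over $K$. The same holds without twists for compact effective motives. It is also generated by the twists of the $f_*\xi M(Y)$, where $f$ comes from a finite extension of $K$ and $Y$ is smooth projective over its residue field [Ayo, Theorems 2.5.34–35], [Vez], [AGV, Proposition 3.7.17].
* **(R3)** For $m$ prime to $p$, mapping complexes modulo $m$ in $\mathbf{Rig}(K)$ are computed by étale cohomology [BV]. By the finiteness and comparison theorems of [Hub], they have finite total cohomology, and $(-)^{\rm an}$ is fully faithful modulo $m$.
* **(R4)** For $P\in\mathbf{DM}(\kappa)$, the functor $\xi$ and the class of a uniformiser give an equivalence
$$\operatorname{map}(\Lambda,P)\oplus\operatorname{map}(\Lambda,P(-1))[-1]\simeq\operatorname{map}(\Lambda,\xi P).$$
Rationally this is [AGV, §3.8], [BGV, §4]. Modulo $m$ it follows from (R3), local acyclicity of smooth formal schemes and the cohomology of inertia.

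**Lemma 1.1.** *Let $\mathcal T$ be one of these categories, and let $\mathcal F\subset\mathcal T$ be a thick subcategory containing all objects $N/m$ with $m\geq 1$. If $N_{\mathbb Q}$ lies in the subcategory generated by the image of $\mathcal F$, then $N\in\mathcal F$.*

*Proof.* The idempotent completion of $\mathcal T/\mathcal F$ is $\mathbb Q$-linear. So the quotient functor factors through $\mathcal T_{\mathbb Q}$, and it kills $N$. ∎

## 2 Condensed Weil-étale cohomology of motives

### 2.1 Realisation of motives and of rigid motives

Let $K$ be $F$ or $L$. We use the symbols $\mathbb Z_p$, $B_e=B_{\rm cris}^{\varphi=1}$, $B_{\rm dR}^+$ and $B_{\rm dR}$ also for the corresponding pro-étale sheaves. For such a $B$, a *$B$-representation* is a complex of $B$-modules on $\operatorname{Spa}(K)_{\text{proét}}$. Its global sections are continuous Galois cohomology. It is *perfect* if over $\mathbb C_p$ it lies in the subcategory generated by $B$.

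Let $\widetilde{\mathcal G}_K$ and $\widetilde{\mathcal H}_K$ be the categories of diagrams
$$T\otimes_{\mathbb Z_p} B_{\rm dR}^+\to V^+\leftarrow\operatorname{Fil}^0(D\otimes_KB_{\rm dR})\qquad\text{and}\qquad V_e\otimes_{B_e}B_{\rm dR}\to V_{\rm dR}\leftarrow D\otimes_KB_{\rm dR}$$
respectively. Here $T,V^+,V_e,V_{\rm dR}$ are representations over $\mathbb Z_p,B_{\rm dR}^+,B_e,B_{\rm dR}$, and $D$ is a complex of $K$-vector spaces, filtered in the first case. These are presentable monoidal categories, with limits and tensor products computed termwise.

Let $\mathcal G_K$ and $\mathcal H_K$ be the full subcategories where all terms are perfect, the filtration is finite with perfect graded pieces, and both arrows are equivalences. Extension of scalars gives a monoidal functor $\mathcal G_K\to\mathcal H_K$.

**Proposition 2.1.** *There is a commutative square of exact monoidal functors*
$$\begin{array}{ccc}\mathbf{DM}(K)&\longrightarrow&\mathcal G_K\\{\scriptstyle\rm an}\downarrow\ \ &&\downarrow\\\mathbf{Rig}(K)&\longrightarrow&\mathcal H_K,\end{array}$$
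*compatible with base change from $F$ to $L$ and with the action of $W_k$. The components $T$ and $D$ of the upper functor are the $p$-adic étale and the filtered de Rham realisations.*

We need two facts on period sheaves. First, let $B_I$ be the sheaf of functions on the part of the relative curve $\mathcal Y$ of Fargues–Fontaine with radius in $I$, and let $t=\log[\epsilon]$. Over $\mathbb C_p$ there are exact sequences [FS, §II.2]
$$0\to\mathbb Q_p\to B_e\to B_{\rm dR}/B_{\rm dR}^+\to0,\qquad0\to B_e\to B_{[1,p]}[1/t]\xrightarrow{\varphi-1}B_{[1,1]}[1/t]\to0.\tag{2.1}$$
Second, let $f$ be the structure map of a smooth proper variety, or a projection $\mathbb P^1_X\to X$ with $X$ smooth. Then
$$Rf_*\mathbb Z_p\otimes_{\mathbb Z_p} B\simeq Rf_*B\qquad(B=B_{\rm dR}^+,\ B_{\rm dR},\ B_e).\tag{2.2}$$
For $B_{\rm dR}^+$ this is [Sch13, Theorems 8.4 and 8.8]. The other cases follow by inverting $t$ and from (2.1).

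A smooth dagger affinoid $X$ determines a pro-system of strict neighbourhoods $f_h:X_h\to\operatorname{Spa}K$ [Vez, Appendix]. Put $\Omega_B(X)=\varinjlim_hRf_{h*}B$. Let $\mathbb B^\dagger$ be the dagger unit disc. The following lemma is in the spirit of [LB, §4]; we include a direct proof.

**Lemma 2.2.** *For $B=B_e$ and $B=B_{\rm dR}$, the map $\Omega_B(X)\to\Omega_B(X\times\mathbb B^\dagger)$ is an equivalence.*

*Proof.* We may work over $\mathbb C_p$. Let $\mathbb T^\dagger$ be the dagger circle $|z|=1$. We first show that $1$ and the Kummer class of $z$ give an equivalence
$$\Omega_B(X)\oplus\Omega_B(X)(-1)[-1]\simeq\Omega_B(X\times\mathbb T^\dagger).\tag{2.3}$$

For $\delta\in\Lambda_{>0}$, let $A_\delta$ be the annulus $|p|^\delta\le|z|\le|p|^{-\delta}$. Let $\tilde A_\delta$ be its $\mathbb Z_p(1)$-cover obtained by extracting $p$-power roots of $z$. For $S$ affinoid perfectoid, the $B_I(S)$-module $B_I(S\times\tilde A_\delta)$ has the orthonormal basis
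$$e_a=[(p^\flat)^{\delta|a|}(z^\flat)^a],\qquad a\in\Lambda,$$
where $|a|$ is the real absolute value. A generator of $\mathbb Z_p(1)$ multiplies $e_a$ by $[\epsilon]^a$. Hence $R\Gamma(S\times A_\delta,B_I)$ is the completed sum over $a$ of the complexes $[\epsilon]^a-1:B_I(S)\to B_I(S)$. The summand $a=0$ is spanned by the two classes in (2.3).

For $a\ne0$, the element $u_a=t/([\epsilon]^a-1)$ lies in $B_I(\mathbb C_p)$ and has norm at most $c\max(1,|a|)$, with $c$ depending only on $I$. Indeed, let $j=v_p(a)$. Then $[\epsilon]^a-1$ is $\mu_j=[\epsilon]^{p^j}-1$ times a unit of $A_{\inf}$. If $j\le0$, then $\mu_j$ divides $\mu_0$ in $A_{\inf}$. If $j\ge0$, then $t/\mu_j=p^{-j}\log(1+\mu_j)/\mu_j$, and the last quotient is bounded because $\mu_j\to0$.

Restriction to $A_{\delta'}$, for $\delta'<\delta$, multiplies the $a$-th basis vector by $[p^\flat]^{(\delta-\delta')|a|}$, whose norm decays exponentially in $|a|$. So $e_a\mapsto u_ae_a|_{A_{\delta'}}$ is bounded. It is a null-homotopy of $t$ times the restriction map on the part $a\neq0$.

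This homotopy is $B_I$-linear and natural in $S$. It therefore descends to $X_h$ and passes to the completion $B_{\rm dR}^+$. Inverting $t$ and taking the colimit over $\delta$ and $h$ proves (2.3) for $B_I[1/t]$ and $B_{\rm dR}$. The case of $B_e$ follows from (2.1).

Now cover $\mathbb P^1$ by two dagger discs meeting in $\mathbb T^\dagger$. The Mayer–Vietoris boundary sends the Kummer class to $\pm c_1(\mathcal O(1))$. By (2.2) and (2.3), it is an equivalence on reduced cohomology. So the reduced cohomology of the discs vanishes. ∎

*Proof of Proposition 2.1.* We define two presheaves of commutative algebras and extend them to motives.

*Algebraic varieties.* Let $X$ be smooth, and let $f:\overline X\to\operatorname{Spec}K$ be a smooth compactification with normal crossings boundary. On the pro-Kummer étale site of $\overline X^{\rm an}$ there are maps of filtered commutative differential graded algebras
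$$\Omega^\bullet(\log)\to\mathcal OB_{{\rm dR},\log}\otimes\Omega^\bullet(\log)\xleftarrow{\ \sim\ }B_{\rm dR}.$$
They make $\Omega(X)=(Rf_*\mathbb Z_p,\ Rf_*B_{\rm dR}^+,\ R\Gamma(\overline X,\Omega^\bullet(\log)))$ a commutative algebra in $\widetilde{\mathcal G}_K$. By the logarithmic comparison theorem [DLLZ, §3], it lies in $\mathcal G_K$. Its outer terms are the étale cohomology of $X_{\overline K}$ and the de Rham cohomology of $X$ with Deligne's filtration.

Taking the filtered colimit over compactifications makes $\Omega$ functorial in $X$. It satisfies étale hyperdescent, $\mathbb A^1$-invariance and the Künneth formula, as its outer terms do. For the filtration this uses strictness of morphisms of mixed Hodge structures.

*Dagger varieties.* For a smooth dagger affinoid $X$, the same maps on the $X_h$, without logarithmic poles, give a commutative algebra
$$\Omega^\dagger(X)=\bigl(\Omega_{B_e}(X),\ \Omega_{B_{\rm dR}}(X),\ \varinjlim_hR\Gamma_{\rm dR}(X_h)\bigr)$$
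in $\widetilde{\mathcal H}_K$. Étale covers of $X$ spread out to the $X_h$, and all terms lie in nonnegative degrees. So $\Omega^\dagger$ is an étale hypersheaf, and it extends to all smooth dagger varieties. It is $\mathbb B^\dagger$-invariant by Lemma 2.2 and by invariance of overconvergent de Rham cohomology.

On a smooth projective variety, a finite affinoid cover and its strict neighbourhoods compute the same cohomology. Hence $\Omega^\dagger$ is then the usual cohomology of the three sheaves. Restriction from $\overline X^{\rm an}$ to affinoids of $X^{\rm an}$ gives a map of presheaves of algebras from the image of $\Omega(X)$ in $\widetilde{\mathcal H}_K$ to $\Omega^\dagger(X^{\rm an})$. By (2.2), it is an equivalence for $X$ smooth projective.

*Extension to motives.* By descent and homotopy invariance, $\Omega$ and $\Omega^\dagger$ extend to contravariant lax monoidal functors on effective motives which turn colimits into limits. The map between them extends too. The second functor is $\mathbb Q$-linear, and effective dagger motives are monoidally equivalent to effective rigid motives [Vez].

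Smooth projective varieties generate the compact effective objects, by resolution of singularities in the algebraic case and by (R2) in the rigid case. So on compact objects both functors are monoidal, they take values in $\mathcal G_K$ and $\mathcal H_K$, and the map between them is an equivalence. They invert the Tate motive, so they extend to $\mathbf{DM}(K)$ and $\mathbf{Rig}(K)$ by [Rob]. We compose with duality to make them covariant. Every step is functorial in the valued field $K$. ∎

### 2.2 The cohomology theory

Let $x$ be an object over $F$ of one of the four categories of Proposition 2.1, and form $R\Gamma(W_k,\operatorname{map}(\mathbf 1,x_L))$. This gives a commutative square of exact lax monoidal functors on $\mathbf{DM}(F)$, which we denote
$$\begin{array}{ccc}\Gamma_{\rm mot}&\longrightarrow&\Gamma_{\rm syn}\\\downarrow&&\downarrow\\\Gamma_{\rm rig}&\longrightarrow&\Gamma_{\rm HK}.\end{array}$$
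The right column is $\mathbb Z_p$-linear, and the bottom row is defined on all of $\mathbf{Rig}(F)$. The subscripts allude to syntomic and absolute Hyodo–Kato cohomology, but we need no comparison with those theories.

**Definition 2.3.** The *condensed Weil-étale cohomology* of $M\in\mathbf{DM}(F)$ is
$$\Gamma_W(M)=\Gamma_{\rm rig}(M)\times_{\underline\Gamma_{\rm HK}(M)}\underline\Gamma_{\rm syn}(M)\in\mathbf D(\mathscr C).$$

The functor $\Gamma_W$ is exact and lax monoidal, and it receives a multiplicative map from $\Gamma_{\rm mot}$. Setting $\Gamma_{\inf}=\operatorname{fib}(\Gamma_{\rm syn}\to\Gamma_{\rm HK})$, we have a fibre sequence
$$\underline\Gamma_{\inf}(M)\to\Gamma_W(M)\to\Gamma_{\rm rig}(M).\tag{2.4}$$

## 3 Structure of the cohomology complexes

### 3.1 The $p$-adic part

Let $T=T(M)$ and $D=D(M)$ be the realisations of $M$ over $F$, and put $\mathfrak t(M)=D/\operatorname{Fil}^0D$.

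**Proposition 3.1.** *There are multiplicative equivalences*
$$\begin{aligned}\Gamma_{\rm syn}(M)&=R\Gamma(G_F,T)\times_{R\Gamma(G_F,T\otimes B_{\rm dR}^+)}\operatorname{Fil}^0D,\\ \Gamma_{\rm HK}(M)&=R\Gamma(G_F,T\otimes B_e)\times_{R\Gamma(G_F,T\otimes B_{\rm dR})}D,\end{aligned}\tag{3.1}$$
*and fibre sequences*
$$\operatorname{Fil}^0D[-2]\to\Gamma_{\rm syn}(M)\to R\Gamma(G_F,T),\tag{3.2}$$
$$R\Gamma(G_F,T\otimes\mathbb Q_p/\mathbb Z_p)[-1]\to\Gamma_{\inf}(M)\to\mathfrak t(M)[-1].\tag{3.3}$$
*In particular $\Gamma_{\rm syn}(M)$, $\Gamma_{\inf}(M)$ and $\Gamma_{\rm HK}(M)$ are elementary.*

*Proof.* The right sides of (3.1) are the mapping complexes over $F$. We must see that they are the $W_k$-invariants of those over $L$. We have $R\Gamma(W_k,L)=F$. The map $R\Gamma(G_F,-)\to R\Gamma(W_k,R\Gamma(G_L,-))$ is an equivalence on discrete torsion modules. Passing to limits, filtered colimits and extensions, it is an equivalence on $T$, on $T\otimes\mathbb C_p(i)$, on $T\otimes B_{\rm dR}^+$ and on $T\otimes B_{\rm dR}$. By (2.1) it is one on $T\otimes B_e$. This proves (3.1).

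Let $\chi$ be the cyclotomic character. By [Tat67], $H^*(G_F,t^iB_{\rm dR}^+)$ has $F$-basis $1,\log\chi$ for $i\le0$ and vanishes for $i>0$. Hence
$$R\Gamma(G_F,T\otimes B_{\rm dR}^+)=\operatorname{Fil}^0D\oplus\operatorname{Fil}^0D[-1]\cdot\log\chi,\qquad R\Gamma(G_F,T\otimes B_{\rm dR})=D\oplus D[-1]\cdot\log\chi.\tag{3.4}$$
This gives (3.2). The sequence (3.3) follows from (3.1) and the first sequence of (2.1). Finally, $R\Gamma(G_F,T)$ is a perfect complex of $\mathbb Z_p$-modules. ∎

By construction, the map $\mathfrak t(M)[-1]=\Gamma_{\inf}(M)[1/p]\to R\Gamma(G_F,T)[1/p]$ is the Bloch–Kato exponential, up to sign.

**Corollary 3.2.** *For $m\geq1$ there are multiplicative equivalences $R\Gamma(G_F,M/m)\simeq\Gamma_{\rm mot}(M)/m\simeq\Gamma_W(M)/m$. The map $\Gamma_{\rm mot}(M)\to R\Gamma(G_F,T)$ is the $p$-adic completion.*

*Proof.* Galois and Weil cohomology agree on finite modules, which gives the first equivalence. For the second we may take $m$ prime. If $m\ne p$, then $\Gamma_W/m=\Gamma_{\rm rig}/m$ and (R3) applies. For $m=p$, (3.2) gives $\Gamma_W(M)/p=\Gamma_{\rm syn}(M)/p=R\Gamma(G_F,T/p)$, and $T/p=M/p$. This also proves the last assertion. ∎

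**Lemma 3.3.** *Let $M\in\mathbf{DM}(F)_{\mathbb Q}$, and suppose that its $p$-adic realisation is a representation $V$ placed in a single degree. Put $V^*=\operatorname{Hom}(V,\mathbb Q_p(1))$. Then*
$$\dim_{\mathbb Q_p}H^*\Gamma_{\rm HK}(M)=2\dim D_{\rm cris}(V)^{\varphi=1}+2\dim D_{\rm cris}(V^*)^{\varphi=1}.$$

*Proof.* Place $V$ in degree $0$, so that $D=D_{\rm dR}(V)$. By (3.2) and (3.3), $\Gamma_{\rm HK}(M)$ lies in degrees $0,1,2$. Its Euler characteristic is that of $R\Gamma(G_F,V)$ plus $\dim_{\mathbb Q_p}D$, which is zero by Tate's formula. So its total dimension is twice that of its $H^1$.

The same sequences identify this $H^1$ with $H^1_g(F,V)/H^1_e(F,V)$. By [BK, Proposition 3.8 and Corollary 3.8.4], $H^1_f/H^1_e\cong D_{\rm cris}(V)/(1-\varphi)$, and $H^1_g/H^1_f$ is dual to the corresponding space for $V^*$. ∎

### 3.2 Coefficients with abelian reduction

For an abelian variety $A$ over a field, there is a decomposition $h(A)_{\mathbb Q}=\bigoplus_rh^r(A)$ in which $[2]^*$ acts on $h^r(A)$ by $2^r$. The motive $h^r(A)$ is the $r$-th symmetric power of $h^1(A)$, and a polarisation identifies its dual with $h^r(A)(r)[2r]$ [Kün]. We shall use the integral motive
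$$\tilde h^r(A)=\operatorname{cone}\bigl([2]^*-2^r:h(A)\to h(A)\bigr),\qquad\tilde h^r(A)_{\mathbb Q}=h^r(A)\oplus h^r(A)[1].$$
Over a finite field, let ${\rm T}(A,r)$ be the following statement: either $r$ is odd, or for some $\ell\ne p$ the Tate classes in $H^r(A_{\bar k},\mathbb Q_\ell(r/2))$ are spanned by cycle classes.

**Definition 3.4.** An object $N\in\mathbf{Rig}(F)$ has *abelian reduction* if, for some finite extension $F'/F$, its image in $\mathbf{Rig}(F')_{\mathbb Q}$ lies in the subcategory generated by the $\xi h^r(A)(n)$. Here $A$ runs over abelian varieties over the residue field of $F'$, $r\ge0$ and $n\in\mathbb Z$. It is *admissible* if only pairs satisfying ${\rm T}(A,r)$ are needed. We apply these terms to $M\in\mathbf{DM}(F)$ through $M^{\rm an}$.

Both classes are thick and stable under twists and duals. The first is also stable under tensor products. By (R1), it contains $h(X)$ whenever $X$ has a smooth projective model whose special fibre has a Chow motive of abelian type.

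**Proposition 3.5.**

1. *All objects of the thick tensor subcategory generated by $1$-motives and Tate twists have abelian reduction.*
2. *Tensor products of at most three $1$-motives are admissible.*
3. *The motive $h(X)$ is admissible if $X$ is a product of at most three smooth projective curves, an abelian variety of dimension at most three, or any product of elliptic curves.*

*Proof.* Let $C$ be a smooth projective curve. After a finite extension it has a strictly semistable model, with geometrically connected components and rational nodes. Let $\mathfrak U$ be the smooth locus of the formal completion of this model. By (R1), $M(\mathfrak U_\eta)_{\mathbb Q}$ is built from Tate motives and twists of $\xi h^1(J)$, where $J$ runs over the Jacobians of the components.

Each node has a neighbourhood which is étale over $\operatorname{Spf}\mathcal O_F\langle x,y\rangle/(xy-\pi)$ and in which it is the only point above the origin. By Nisnevich excision, the cone of $M(\mathfrak U_\eta)\to M(C)^{\rm an}$ is a sum of copies of the motive of the annulus $|\pi|\le|x|\le1$ relative to its two boundary circles. An annulus or a circle is the intersection of two closed discs covering $\mathbb P^1$, so its motive is built from Tate motives.

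Thus curves, and hence $1$-motives, have abelian reduction with $r\le1$. This gives (1). A tensor product of three such motives needs only $r\le3$, and ${\rm T}(A,2)$ is Tate's theorem [Tat66]. This gives (2) and the case of three curves. For an abelian variety of dimension at most three, the $h^r$ with $r\le3$ are covered by (2), and the others by Poincaré duality. For elliptic curves, the $J$ have dimension at most one, and products of elliptic curves over finite fields satisfy the Tate conjecture [Spi]. ∎

For $P\in\mathbf{DM}(k)$, put $\Gamma_k(P)=R\Gamma(W_k,\operatorname{map}(\Lambda,P_{\bar k}))$. Applying (R4) over $L$ with a uniformiser of $F$, we get
$$\Gamma_{\rm rig}(\xi P)=\Gamma_k(P)\oplus\Gamma_k(P(-1))[-1].\tag{3.5}$$

**Theorem 3.6.** *If $M$ is admissible, then $\Gamma_{\rm rig}(M)$ is a perfect complex of $\Lambda$-modules, and $\Gamma_W(M)\in\mathbf D^b(\mathbf{FLCA})$.*

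*Proof.* The second assertion follows from the first, (2.4) and Proposition 3.1.

Lemma 1.1 applies to the subcategories on which $\Gamma_{\rm rig}$, respectively $\Gamma_k$, is perfect. If $f$ comes from a finite extension $F'/F$, then $N_{\mathbb Q}$ is a summand of $f_*f^*N_{\mathbb Q}$. By Shapiro's lemma, $\Gamma_{\rm rig}\circ f_*$ is the functor $\Gamma_{\rm rig}$ of $F'$. So we may take $F'=F$ in Definition 3.4. By (3.5), it remains to show that $\Gamma_k(\tilde h^r(A)(n))$ is perfect for all $n$ when ${\rm T}(A,r)$ holds.

The Frobenius endomorphism $\operatorname{Fr}$ generates a semisimple subalgebra of $\operatorname{End}(A)_{\mathbb Q}$. Hence its minimal polynomial on $h^r(A)$ is separable, with roots of absolute value $q^{r/2}$. Let $g\in\mathbb Z[x]$ be this polynomial with the factor $x-q^n$ removed, if present. Then $h^r(A)=P_0\oplus P_1$, with $\operatorname{Fr}=q^n$ on $P_0$ and $g(\operatorname{Fr})=0$ on $P_1$.

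*The summand $P_1$.* Let $\tilde P_1$ be the cone of $g(\operatorname{Fr})$ on $h(A)$. Its rationalisation is $P_1\oplus P_1[1]$. The $q$-power map $\operatorname{Fr}\times\phi$ of $A_{\bar k}$ acts on étale motivic cohomology of weight $n$ by $q^n$. So $\operatorname{Fr}$ acts by $q^n$ on the invariants and on the coinvariants of $\phi$. Since $g(q^n)\neq0$, the cohomology of $\Gamma_k(\tilde P_1(n))$ is killed by a fixed integer $m\geq1$. As $\Gamma_k(\tilde P_1(n))/m$ has finite total cohomology, so does $\Gamma_k(\tilde P_1(n))$.

*The summand $P_0$.* If $P_0\neq0$, then $r=2n$. By ${\rm T}(A,r)$ and averaging over the Galois group, the realisation of $P_0(n)$ has a basis of classes of cycles defined over $k$. They give a map $s:\mathbb Q[-2n]^{\oplus a}\to P_0(n)$. The polarisation form is nondegenerate on Frobenius invariants, so the composite of $s$ with its transpose is an invertible rational matrix. Thus $s$ is split injective. Its complement is a summand of the motive of an abelian variety and has no cohomology, so it vanishes [Kim]. Therefore $P_0(n)$ is a sum of shifts of $\mathbb Q$.

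Since $\Gamma_k(\Lambda)=\Lambda\oplus\Lambda[-1]$ is perfect, Lemma 1.1 concludes the proof. ∎

### 3.3 Coefficients in $1$-motives

For a $1$-motive $\mathcal M$, the complex $\Gamma_{\rm mot}(\mathcal M)=R\Gamma(W_F,\mathcal M(\overline L))$ is the underlying complex of $\Gamma_{\rm cond}(\mathcal M)$ [Art25, Proposition 3.1].

**Theorem 3.7.** *The map $\Gamma_{\rm mot}(\mathcal M)\to\Gamma_W(\mathcal M)$ extends to an equivalence $\Gamma_{\rm cond}(\mathcal M)\simeq\Gamma_W(\mathcal M)$.*

*Proof.* Write $\mathcal M=[Y\to E]$. A map is an equivalence if it is one modulo $p$ and after inverting $p$. A map of perfect complexes of $\Lambda$-modules is an equivalence if it is one modulo every prime $\ell\neq p$.

*The lattice.* By [Art24, Theorem 3.30], $\Gamma_{\rm cond}(Y)$ is discrete and $\Gamma_{\rm mot}(Y)[1/p]$ is perfect. Since $\mathfrak t(Y)=0$, we have $\Gamma_W(Y)[1/p]=\Gamma_{\rm rig}(Y)$, which is perfect by Theorem 3.6. So $\Gamma_{\rm mot}(Y)\to\Gamma_W(Y)$ is an equivalence by Corollary 3.2.

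*The semiabelian variety.* Let $U\cong\mathbb Z_p^e$ be an open subgroup of $E(F)$, where $e=[F:\mathbb Q_p]\dim E$. By [Art25, Propositions 3.2, 3.9 and 3.11], the cone of $\underline U\to\Gamma_{\rm cond}(E)$ is discrete, and it becomes perfect over $\Lambda$ after inverting $p$. In particular, $\Gamma_{\rm cond}(E)$ is the pushout of $\underline U\leftarrow U\to\Gamma_{\rm mot}(E)$.

The perfect complex $\Gamma_{\rm rig}(E)$ has $\ell$-adic completions $R\Gamma(G_F,T_\ell E)[1]$. Since $E(F)$ has finite torsion, it lies in degrees $\ge0$. There is no nonzero map from $U$ to a finitely generated $\Lambda$-module. So $U\to\Gamma_{\rm rig}(E)$ is uniquely null-homotopic, and (2.4) gives maps
$$j:U\to H^0\Gamma_{\inf}(E),\qquad(\Gamma_{\rm mot}(E)/U)[1/p]\to\Gamma_{\rm rig}(E).\tag{3.6}$$
The second is a map of perfect complexes, so it is an equivalence by Corollary 3.2.

We have $T(E)=T_pE[1]$. By (3.3), $\Gamma_{\inf}(E)$ lies in degrees $\geq0$ and its $H^0$ has finite torsion. Moreover $\Gamma_{\inf}(E)[1/p]$ is an $e$-dimensional $\mathbb Q_p$-vector space in degree $0$. By Corollary 3.2, the composite
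$$U[1/p]\xrightarrow{\ j\ }H^0\Gamma_{\inf}(E)[1/p]\to H^1(G_F,V_pE)$$
is the Kummer map, which is $\mathbb Q_p$-linear and injective. The second arrow is $\mathbb Q_p$-linear, so by dimensions it is injective with the same image. Hence $j[1/p]$ is a $\mathbb Q_p$-linear isomorphism. It follows that $j(U)$ lies in a finitely generated $\mathbb Z_p$-module, so $j$ is $\mathbb Z_p$-linear and extends to $\underline U$.

We obtain a map $\Gamma_{\rm cond}(E)\to\Gamma_W(E)$ from the pushout. It is an equivalence after inverting $p$, because both maps in (3.6) are. Modulo $p$, both sides are $\Gamma_{\rm mot}(E)/p$.

Finally, $\Gamma_{\rm cond}(Y)\to\Gamma_{\rm cond}(E)$ factors through $\Gamma_{\rm mot}(E)$. So the two equivalences are compatible, and we pass to cones. ∎

## 4 Duality

### 4.1 The cup-product pairing

Put $\omega=\mathbb Z(1)[2]=\mathbb G_m[1]$. By Theorem 3.7, $\Gamma_W(\omega)$ lies in degrees $\le0$, and its $H^0$ is $H^1(W_F,\overline L^\times)=\mathbb Z$. This gives a trace map $\Gamma_W(\omega)\to\mathbb Z$. Together with the evaluation $M\otimes M^*\to\omega$, it defines the pairing (1.1), and hence a map
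$$\alpha_M:\Gamma_W(M)\to\mathbb D\Gamma_W(M^*).$$
The pairing is *perfect* if $\alpha_M$ and $\alpha_{M^*}$ are equivalences.

**Lemma 4.1.** *For every $M$ and every prime $\ell$, including $p$, the map $\alpha_M/\ell$ is an equivalence.*

*Proof.* By Corollary 3.2, the trace induces an isomorphism $H^2(G_F,\mu_\ell)\cong\mathbb Z/\ell$. Then $\alpha_M/\ell$ is the map of Tate's local duality for the complex of finite Galois modules $M/\ell$. ∎

**Proposition 4.2.** *For a $1$-motive $\mathcal M$, Theorem 3.7 identifies (1.1) with the pairing of [Art25, Theorem 4.20].*

*Proof.* On $\Gamma_{\rm mot}(\mathcal M)\otimes\Gamma_{\rm mot}(\mathcal M^*)$, both pairings are the cup product of the Poincaré biextension, by §1.3.2 and [Art25, Appendix A]. We show that a pairing is determined by this restriction.

The cone of $\Gamma_{\rm mot}(\mathcal M)\to\Gamma_{\rm cond}(\mathcal M)$ is $Z=\underline U/U$, with $U$ as above. The complexes $\mathbb D\underline U=(\mathbb Q_p/\mathbb Z_p)^e[-1]$ and $\mathbb DU$ lie in degrees $\ge1$. So $H^1(\mathbb DZ)$ embeds in $(\mathbb Q_p/\mathbb Z_p)^e$, and it vanishes because $p$ is invertible on $Z$. Thus $\mathbb DZ$ lies in degrees $\ge2$. The same holds for the cone $Z'$ attached to $\mathcal M^*$.

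The difference of the two pairings factors through an extension of $\Gamma_{\rm cond}(\mathcal M)\otimes Z'$ by $Z\otimes\Gamma_{\rm mot}(\mathcal M^*)$. Neither has a nonzero map to $\mathbb Z$, since the cohomology of a $1$-motive lies in degrees $\le1$ [Art25, Theorem 3.14]. ∎

### 4.2 Duality for the $p$-adic part

The functor $\Gamma_{\inf}$ is a module over $\Gamma_{\rm syn}$. Let $\tau:\underline\Gamma_{\inf}(\omega)\to\Gamma_W(\omega)\to\mathbb Z$ be the restriction of the trace. We obtain a map $\beta_M$ and a commutative square
$$\begin{array}{ccc}\underline\Gamma_{\inf}(M)&\longrightarrow&\Gamma_W(M)\\{\scriptstyle\beta_M}\downarrow\ \ \ &&\ \ \ \downarrow{\scriptstyle\alpha_M}\\\mathbb D\underline\Gamma_{\rm syn}(M^*)&\longrightarrow&\mathbb D\Gamma_W(M^*).\end{array}\tag{4.1}$$
The next result is a derived and integral form of the orthogonality of $H^1_e$ and $H^1_g$ in [BK].

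**Theorem 4.3.** *For every $M\in\mathbf{DM}(F)$, the map $\beta_M$ is an equivalence in $\mathbf D^b(\mathbf{FLCA})$.*

*Proof.* The horizontal arrows of (4.1) are equivalences modulo $p$. So $\beta_M/p$ is an equivalence by Lemma 4.1, and it remains to treat $\beta_M[1/p]$. For the same reason $\tau$ is nonzero modulo $p$.

*A factorisation of the pairing.* Put
$$I=\operatorname{fib}\bigl(\Gamma_{\rm syn}\to R\Gamma(G_F,T)\bigr),\qquad I'=\operatorname{fib}\bigl(\Gamma_{\rm HK}\to R\Gamma(G_F,T\otimes B_e)\bigr).$$
By (3.1), these are also the fibres of $\operatorname{Fil}^0D\to R\Gamma(G_F,T\otimes B_{\rm dR}^+)$ and of $D\to R\Gamma(G_F,T\otimes B_{\rm dR})$. Hence the arrow $\Gamma_{\rm syn}\to\Gamma_{\rm HK}$ acts on the arrow $I\to I'$ through the arrow $\operatorname{Fil}^0D\to D$. By (3.4), $I\to I'$ is free over the latter on one generator of degree $2$.

Taking fibres of these arrows, we see that the product $\Gamma_{\inf}(M)\otimes I(M^*)\to\Gamma_{\inf}(\omega)$ is the composite
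$$\Gamma_{\inf}(M)\otimes I(M^*)\to\mathfrak t(M)[-1]\otimes_F\operatorname{Fil}^0D(M^*)[-2]\to\mathfrak t(\omega)[-3]=F[-1]\xrightarrow{\ \iota\ }\Gamma_{\inf}(\omega).\tag{4.2}$$
The middle arrow is the product of filtered complexes. It is a perfect $F$-bilinear pairing, as one checks on filtered lines. The map $\iota$ is $\operatorname{fib}(I\to I')\to\Gamma_{\inf}$, evaluated at $\omega$.

*The map $\tau\iota$ is nonzero.* The cone of $\iota$ is the elementary complex
$$P=\operatorname{fib}\bigl(R\Gamma(G_F,\mathbb Z_p(1))\to R\Gamma(G_F,B_e(1))\bigr)[2].$$
Consider the sequence $0\to\mathbb Q_p(1)\to B_e(1)\to B_{\rm dR}/tB_{\rm dR}^+\to0$. The last term has cohomology $F$ in degree $0$ and $F\log\chi$ in degree $1$. The boundary map sends $a\log\chi$ to $\pm\exp(a)\cup\log\chi$.

The classes $\exp(a)$ span the Kummer classes of units [BK, Example 3.9], and $\log\chi$ is nonzero on inertia. By local class field theory, the boundary map is therefore onto $H^2(G_F,\mathbb Q_p(1))$. So $H^i(G_F,B_e(1))=0$ for $i\ge2$, and $P$ lies in degrees $\le0$. Consequently
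$$\operatorname{Hom}(\underline P,\mathbb Z)=\operatorname{Hom}(\underline P,\mathbb R/\mathbb Z[-1])=0.$$
As $\tau\ne0$, we get $\tau\iota\neq0$.

*Conclusion.* The element $\tau\iota\in\operatorname{Hom}(\underline F[-1],\mathbb Z)=F^\vee$ is a nontrivial character, so it identifies $F$ with $F^\vee$. By (4.2), the composite
$$\underline\Gamma_{\inf}(M)\xrightarrow{\beta_M}\mathbb D\underline\Gamma_{\rm syn}(M^*)\to\mathbb D\underline I(M^*)$$
is the map to $\underline{\mathfrak t}(M)[-1]$ followed by an equivalence. By (3.3), it is an equivalence after inverting $p$. So is its second arrow, by (3.2) and because $(\mathbb D\underline{\mathbb Z_p})[1/p]=0$. Hence $\beta_M[1/p]$ is an equivalence. ∎

### 4.3 Duality with admissible coefficients

**Theorem 4.4.** *Let $M\in\mathbf{DM}(F)$ be admissible. Then (1.1) is a perfect pairing in $\mathbf D^b(\mathbf{FLCA})$. For all $i\in\mathbb Z$ it induces perfect pairings*
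$$\mathbb H^i_W(M)^{\rm lca}\otimes\mathbb H^{-i}_W(M^*;\mathbb R/\mathbb Z)^{\rm lca}\to\mathbb R/\mathbb Z,$$
$$\mathbb H^i_W(M)^{\rm nh}\otimes^L\mathbb H^{1-i}_W(M^*;\mathbb R/\mathbb Z)^{\rm nh}[-1]\to\mathbb R/\mathbb Z.$$

The remaining ingredient is that $\Gamma_{\rm rig}$ is a $\Lambda$-structure on $\Gamma_{\rm HK}$.

**Lemma 4.5.** *If $M$ is admissible, then $\rho:\Gamma_{\rm rig}(M)\otimes_\Lambda\mathbb Q_p\to\Gamma_{\rm HK}(M)$ is an equivalence.*

*Proof.* *Injectivity on cohomology.* Let $\eta$ generate $H^0\Gamma_{\rm mot}(\omega)=\mathbb Z$. By (3.6) for $E=\mathbb G_m$, the complex $\Gamma_{\rm rig}(\omega)$ lies in degrees $\le0$, with $H^0=\Lambda\eta$. Since $\operatorname{Fil}^0D(\omega)=0$, (3.2) and (3.3) give $H^0\Gamma_{\rm HK}(\omega)=H^2(G_F,\mathbb Q_p(1))$. By Corollary 3.2, $\rho(\eta)\ne0$.

The complexes $\Gamma_{\rm rig}(M)$ and $\Gamma_{\rm rig}(M^*)$ are perfect. Their pairing to $\Lambda\eta$ is perfect, since it is so modulo every $\ell\neq p$ by Lemma 4.1. For a nonzero class $x\in H^i\Gamma_{\rm rig}(M)\otimes\mathbb Q_p$, there is thus a class $y$ with $xy=\eta$. Then $\rho(x)\rho(y)\ne0$, so $\rho(x)\neq0$.

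*Dimensions.* Both sides of $\rho$ are exact functors on $\mathbf{Rig}(F)_{\mathbb Q}$. After a finite extension, every abelian variety over a finite field is isogenous to one that lifts to characteristic zero [Tat69, Théorème 2]. So it suffices to treat
$$M=f_*\tilde h^r(\mathcal A_{F'})(n),$$
where $\mathcal A$ is an abelian scheme over $\mathcal O_{F'}$ whose special fibre $A$ satisfies ${\rm T}(A,r)$. This $M$ is admissible, as one sees over a Galois closure of $F'$.

Let $q'$ be the cardinality of the residue field of $F'$. Let $a_i$ be the multiplicity of $q'^{\,i}$ as an eigenvalue of Frobenius on $H^r(A_{\bar k},\mathbb Q_\ell)$. The representation $H^r(\mathcal A_{\overline F},\mathbb Q_\ell(n))$ of $G_{F'}$ is unramified and semisimple. Its cohomology groups therefore have dimensions $a_n$, $a_n+a_{n-1}$ and $a_{n-1}$. Since $\tilde h^r$ contains two copies of $h^r$, Theorem 3.6 and Corollary 3.2 give
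$$\dim_{\mathbb Q}H^*\Gamma_{\rm rig}(M)_{\mathbb Q}=4(a_n+a_{n-1}).$$

Let $V$ be the induction to $G_F$ of $H^r(\mathcal A_{\overline F},\mathbb Q_p(n))$. By Shapiro's lemma and the crystalline comparison theorem, $D_{\rm cris}(V)^{\varphi=1}=H^r_{\rm cris}(A)[1/p]^{\varphi=p^n}$. Frobenius has the same characteristic polynomial on the crystalline and $\ell$-adic cohomology of $A$. So this space has $\mathbb Q_p$-dimension at most $a_n$. Likewise $\dim D_{\rm cris}(V^*)^{\varphi=1}\le a_{n-1}$. Lemma 3.3 gives $\dim H^*\Gamma_{\rm HK}(M)\le4(a_n+a_{n-1})$, so the injection $\rho$ is bijective. ∎

*Proof of Theorem 4.4.* The motive $M^*$ is admissible, and both complexes lie in $\mathbf D^b(\mathbf{FLCA})$ by Theorem 3.6. By symmetry it suffices to treat $\alpha_M$. Put
$$J=\operatorname{fib}\bigl(\Gamma_W(M^*)\to\underline\Gamma_{\rm syn}(M^*)\bigr)=\operatorname{fib}\bigl(\Gamma_{\rm rig}(M^*)\to\underline\Gamma_{\rm HK}(M^*)\bigr).$$
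By (4.1) and Theorem 4.3, the cone of $\alpha_M$ is the cone of a map $\gamma:\Gamma_{\rm rig}(M)\to\mathbb DJ$.

By Lemma 4.5, $J=\Gamma_{\rm rig}(M^*)\otimes J_0$, where $J_0=\operatorname{fib}(\mathbb Z\to\underline{\mathbb Z_p})$. The complex $\mathbb DJ_0$ is an extension of $\mathbb Q_p/\mathbb Z_p$ by $\mathbb Z$ on which $p$ is invertible, so it is the discrete group $\Lambda$. Therefore $\mathbb DJ=R\operatorname{Hom}_\Lambda(\Gamma_{\rm rig}(M^*),\Lambda)$, and $\gamma$ is a map between perfect complexes of $\Lambda$-modules. Its cone vanishes modulo every prime by Lemma 4.1, so it is zero.

Hence $\alpha_M$ is an equivalence. It identifies the $\mathbb R/\mathbb Z$-twist $(\mathbb D\Gamma_W(M^*))^\vee$ with $\Gamma_W(M)^\vee$. By [Art25, Lemma 4.4], a Pontryagin duality in $\mathbf D^b(\mathbf{FLCA})$ induces the two stated families of perfect pairings. ∎

By Theorem 3.7 and Proposition 4.2, the case of a $1$-motive is Theorem A. For $X$ smooth projective of pure dimension $d$, Poincaré duality gives $(h(X)(n))^*=h(X)(d+1-n)[2d+2]$, so (1.1) becomes (1.2). Proposition 3.5 now yields the following.

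**Corollary 4.6.** *Theorem 4.4 applies to all Tate twists of tensor products of at most three $1$-motives. The pairing (1.2) is perfect for all $n$ if $X$ is a product of at most three curves, an abelian variety of dimension at most three, or a product of elliptic curves.*

Milne [Mil99, Theorem 7.1] shows that the Hodge conjecture for complex CM abelian varieties implies the Tate conjecture for all abelian varieties over $\overline{\mathbb F}_p$. That case of the Hodge conjecture is the main theorem of the preprint [OAI]. Together they give ${\rm T}(A,r)$ for all $A$ and $r$, so that motives with abelian reduction are admissible.

**Corollary 4.7** (using [OAI]). *Theorem 4.4 applies to every motive with abelian reduction, and in particular to the thick tensor subcategory generated by $1$-motives and Tate twists. The pairing (1.2) is perfect for all abelian varieties, all products of smooth projective curves, and all $n\in\mathbb Z$.*

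### 4.4 Duality with arbitrary coefficients

**Theorem 4.8.** *Fix a prime $\ell\ne p$. The following are equivalent.*

1. *The pairing (1.1) is perfect for every $M\in\mathbf{DM}(F)$.*
2. *The pairing (1.2) is perfect for every connected smooth projective $X$ over $F$ and every $n$.*
3. *For every smooth projective $Y$ over $k$ and every $n$, cycle classes span $H^{2n}(Y_{\bar k},\mathbb Q_\ell(n))^{G_k}$, and numerically trivial elements of $CH^n(Y)_{\mathbb Q}$ vanish.*
4. *Every object of $\mathbf{DM}(F)$ is admissible.*

*Proof.* Theorem 4.4 gives (4)⇒(1), and (1)⇒(2) is clear.

(2)⇒(3). Consider the solid complexes $C$ for which
$$C\otimes^{\blacksquare}\mathbb Z_\ell\to R\varprojlim_jC/\ell^j\tag{4.3}$$
is an equivalence. They form a stable subcategory. By [Sch26, Lecture VI], it contains products of copies of $\mathbb Z$. It also contains $\underline{\mathbb Z_p}$ and $\underline{\mathbb Q_p}$, for which both sides vanish.

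A discrete complex $R$ is a sum of shifted two-term free resolutions of its cohomology groups. So $\mathbb DR$ is a sum, finite in each degree, of two-term complexes of products of copies of $\mathbb Z$. Hence it lies in this subcategory. By (2.4), so does $\mathbb D\Gamma_W(M^*)$, for every $M$.

If $\alpha_M$ is an equivalence, it follows that (4.3) is an equivalence for $\Gamma_W(M)$, and then for $\Gamma_{\rm rig}(M)$. Taking underlying groups, we see that
$$\Gamma_{\rm rig}(N)\otimes\mathbb Z_\ell\to R\varprojlim_j\Gamma_{\rm rig}(N)/\ell^j$$
is an equivalence for $N=h(X)(n)^{\rm an}$. It is also one for all objects $N/m$. By (R2) and Lemma 1.1, it is an equivalence on all of $\mathbf{Rig}(F)$. Applying this to $\xi h(Y)(n)$ and using (3.5), we obtain
$$\Gamma_k(h(Y)(n))\otimes\mathbb Q_\ell\simeq R\Gamma(Y,\mathbb Q_\ell(n)).$$

We conclude as in [Gei, §8]. On a discrete $\mathbb Q[G_k]$-module, invariants and coinvariants of $\phi$ agree. So in degree $i$ the left side has cohomology
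$$\bigl(H^i(Y,\mathbb Q(n))\oplus H^{i-1}(Y,\mathbb Q(n))\bigr)\otimes\mathbb Q_\ell.$$
By the Weil conjectures, the right side lies in degrees $2n$ and $2n+1$. There it gives the invariants and the coinvariants of $H^{2n}(Y_{\bar k},\mathbb Q_\ell(n))$. Hence $H^i(Y,\mathbb Q(n))=0$ for $i\ne2n$, and the cycle class map sends $CH^n(Y)\otimes\mathbb Q_\ell$ isomorphically onto both the invariants and the coinvariants. Poincaré duality pairs invariants perfectly with coinvariants in the complementary degree. So the intersection pairing on rational Chow groups is nondegenerate, which proves (3).

(3)⇒(4). Condition (3) passes to finite extensions of $k$, by regarding varieties over them as $k$-schemes. It implies every ${\rm T}(A,r)$. It also implies the strong form of the Tate conjecture [Tat94, Theorem 2.9]. Under that conjecture, numerical motives over a finite field are generated by Artin motives and abelian varieties [Mil94, Remark 2.7]. By (3), numerical and Chow motives coincide. So after a finite extension, each $M(Y)_{\mathbb Q}$ is a summand of a sum of motives $h^r(A)(n)[2n]$. The generators $f_*\xi M(Y)(n)$ of (R2) are therefore admissible, and (4) follows. ∎

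## References

[AGV] J. Ayoub, M. Gallauer, A. Vezzani, The six-functor formalism for rigid analytic motives. *Forum Math. Sigma* 10 (2022).

[Art24] M. Artusa, Duality for condensed cohomology of the Weil group of a $p$-adic field. *Doc. Math.* 29 (2024).

[Art25] M. Artusa, Duality for the condensed Weil-étale realisation of $1$-motives over $p$-adic fields, with an appendix by T. Suzuki. arXiv:2502.19910.

[Ayo] J. Ayoub, *Motifs des variétés analytiques rigides*. Mém. Soc. Math. Fr. 140–141 (2015).

[BEK] S. Bloch, H. Esnault, M. Kerz, $p$-adic deformation of algebraic cycle classes. *Invent. Math.* 195 (2014).

[BGV] F. Binda, M. Gallauer, A. Vezzani, Motivic monodromy and $p$-adic cohomology theories. arXiv:2306.05099.

[BK] S. Bloch, K. Kato, $L$-functions and Tamagawa numbers of motives. *The Grothendieck Festschrift* I (1990).

[BV] F. Bambozzi, A. Vezzani, Rigidity for rigid analytic motives. *J. Inst. Math. Jussieu* 20 (2021).

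[BVK] L. Barbieri-Viale, B. Kahn, *On the derived category of $1$-motives*. Astérisque 381 (2016).

[CD] D.-C. Cisinski, F. Déglise, Étale motives. *Compos. Math.* 152 (2016).

[DLLZ] H. Diao, K.-W. Lan, R. Liu, X. Zhu, Logarithmic Riemann–Hilbert correspondences for rigid varieties. *J. Amer. Math. Soc.* 36 (2023).

[DN] F. Déglise, W. Nizioł, On $p$-adic absolute Hodge cohomology and syntomic coefficients, I. *Comment. Math. Helv.* 93 (2018).

[FS] L. Fargues, P. Scholze, Geometrization of the local Langlands correspondence. arXiv:2102.13459.

[GA] C. D. González-Avilés, Local duality theorems for commutative algebraic groups. arXiv:2305.08699.

[Gei] T. Geisser, Weil-étale cohomology over finite fields. *Math. Ann.* 330 (2004).

[GM] T. Geisser, B. Morin, Pontryagin duality for varieties over $p$-adic fields. *J. Inst. Math. Jussieu* 23 (2024).

[HS] D. Harari, T. Szamuely, Arithmetic duality theorems for $1$-motives. *J. Reine Angew. Math.* 578 (2005).

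[Hub] R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*. Vieweg, 1996.

[Kah] B. Kahn, Équivalences rationnelle et numérique sur certaines variétés de type abélien sur un corps fini. *Ann. Sci. Éc. Norm. Supér.* 36 (2003).

[Kar] D. Karpuk, Weil-étale cohomology over $p$-adic fields. arXiv:1111.6710.

[Kim] S.-I. Kimura, Chow groups are finite dimensional, in some sense. *Math. Ann.* 331 (2005).

[Kün] K. Künnemann, On the Chow motive of an abelian scheme. *Motives*, Proc. Sympos. Pure Math. 55.1 (1994).

[LB] A.-C. Le Bras, Overconvergent relative de Rham cohomology over the Fargues–Fontaine curve. arXiv:1801.00429.

[Mil94] J. S. Milne, Motives over finite fields. *Motives*, Proc. Sympos. Pure Math. 55.1 (1994).

[Mil99] J. S. Milne, Lefschetz motives and the Tate conjecture. *Compositio Math.* 117 (1999).

[OAI] OpenAI, The rational Hodge conjecture for CM abelian varieties. Preprint, September 2026, github.com/openai/math.

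[Rob] M. Robalo, $K$-theory and the bridge from motives to noncommutative motives. *Adv. Math.* 269 (2015).

[Sch13] P. Scholze, $p$-adic Hodge theory for rigid-analytic varieties. *Forum Math. Pi* 1 (2013); corrigendum, 4 (2016).

[Sch26] P. Scholze, Lectures on Condensed Mathematics. arXiv:2605.03658.

[Sou] C. Soulé, Groupes de Chow et $K$-théorie de variétés sur un corps fini. *Math. Ann.* 268 (1984).

[Spi] M. Spieß, Proof of the Tate conjecture for products of elliptic curves over finite fields. *Math. Ann.* 314 (1999).

[Suz] T. Suzuki, Grothendieck's pairing on Néron component groups: Galois descent from the semistable case. *Kyoto J. Math.* 60 (2020).

[Tat66] J. Tate, Endomorphisms of abelian varieties over finite fields. *Invent. Math.* 2 (1966).

[Tat67] J. Tate, $p$-divisible groups. *Proceedings of a Conference on Local Fields*, Springer, 1967.

[Tat69] J. Tate, Classes d'isogénie des variétés abéliennes sur un corps fini. Séminaire Bourbaki 352 (1968/69).

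[Tat94] J. Tate, Conjectures on algebraic cycles in $\ell$-adic cohomology. *Motives*, Proc. Sympos. Pure Math. 55.1 (1994).

[Vez] A. Vezzani, The Monsky–Washnitzer and the overconvergent realizations. *Int. Math. Res. Not.* (2018); arXiv:1509.01718.
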